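\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Local volumes on crepant Moishezon models]{Arbitrarily small local volumes on crepant Moishezon models of a fixed variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local volume, crepant model, small contraction, Calabi--Yau threefold}
\subjclass[2020]{14E30, 14B05, 14J32}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{setup}[thm]{Setup}
\newtheorem{step}{Step}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
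\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\begin{abstract}
We construct one smooth projective Calabi--Yau threefold with small crepant contractions to Gorenstein terminal Moishezon threefolds whose local volumes tend to zero.
Consequently, in every dimension at least three, the local volumes of the crepant models of a fixed variety have no positive lower bound in the category of proper algebraic spaces.
The contracted curves are arbitrarily long chains of sections of an abelian fibration.
The corresponding problem for projective models remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$.
We write $\hvol(x,X)$ for the local volume of a klt singularity $x\in X$.
The main results are the following.

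\begin{thm}[Small local volumes]\label{thm--main}
There exists a smooth projective threefold $X$ with $K_X\sim 0$ that has the following property.
For every integer $m\geq 2$, there is a birational morphism $\pi_m\colon X\to X_m$ to a normal proper algebraic space such that
\begin{itemize}
\item
$\pi_m$ contracts a chain of $m$ smooth rational curves to a point $x_m$ and is an isomorphism elsewhere,
\item
$X_m$ is Gorenstein and terminal, and $K_X=\pi_m^*K_{X_m}$,
\item
$\widehat{\OO}_{X_m,x_m}\cong\C[[x,y,z,w]]/(xy-f_m(z,w))$, where $f_m$ is reduced and has at least $m+1$ irreducible factors, and
\item
$\hvol(x_m,X_m)\leq 32/(m+1)$.
\end{itemize}
\end{thm}

A pluricanonical or anti-pluricanonical pencil prevents such contractions.

\begin{thm}[Threefolds with a pencil]\label{thm--pencil}
Let $X$ be a smooth projective threefold such that $h^0(X,\OO_X(kK_X))\geq 2$ for some $k\in\Z$.
Then there is an integer $N$ with the following property.
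If $\pi\colon X\to X'$ is a small birational morphism to a normal proper algebraic space and $K_X$ has degree zero on every contracted curve, then every fiber of $\pi$ has at most $N$ irreducible components.
\end{thm}

\subsection{Comparison with earlier work}

The local volume was introduced by Li \cite{li}.
Xu--Zhuang \cite{xz-unique} showed that a lower bound for it bounds the order of the local fundamental group, and hence the Cartier index of every $\mathbb{Q}$-Cartier Weil divisor.
Along a minimal model program (MMP, for short), such a bound controls the minimal log discrepancies that enter Shokurov's approach to termination of flips \cite{shokurov}.
The other ingredient of that approach, lower semicontinuity, is the subject of Landi's recent paper \cite{landi}.

Uniform lower bounds for local volumes are therefore regarded as an intermediate step toward termination; see the problem list of Xu--Zhuang \cite[\S 4.1]{xz-problems}.
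With no bigness hypothesis, the problem reads as follows.

\begin{ques}\label{ques--xz}
Let $(X,\Delta)$ be a projective klt pair.
Is there $\epsilon>0$ such that $\hvol(x,X',\Delta')\geq\epsilon$ for every birational contraction $(X,\Delta)\dashrightarrow(X',\Delta')$ that does not decrease log discrepancies and every closed point $x\in X'$?
\end{ques}

Han--Qi--Zhuang \cite{hqz} obtained such a bound along every MMP when $K_X+\Delta$ or $\Delta$ is big.
For Calabi--Yau pairs, the Morrison--Kawamata cone conjecture predicts that there are only finitely many projective crepant models up to isomorphism, which would again give a bound.
See F.~Xu \cite{fxu} for the cone conjecture in the rationally connected case.

Theorem \ref{thm--main} answers Question \ref{ques--xz} negatively when $X'$ is allowed to be a proper algebraic space, or equivalently a Moishezon space.
It does \emph{not} settle the question for projective $X'$, which is the case needed for the projective MMP.
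In fact, $X_m$ is not a scheme for large $m$ (Proposition \ref{prop--not-scheme}).
The theorem does restrict the possible proofs in the projective case.
Since $X$ and $X_m$ are proper and assign the same log discrepancy to every valuation, no argument that uses only properness and the comparison of discrepancies can give the bound.

Non-projective contractions of arbitrarily many disjoint rational curves on a Calabi--Yau threefold go back to Clemens \cite{clemens} and Friedman \cite{friedman}.
They produce ordinary double points, all of which have the same local volume.
Here the number of curves in a single fiber is unbounded.

The contraction of one rational curve was studied by Laufer \cite{laufer} and Reid \cite{reid}.
Katz \cite{katz} described the small resolutions of the singularities $xy=f(z,w)$, and Zerger \cite{zerger} studied contraction criteria for chains.
Proposition \ref{prop--contraction} is a criterion of this kind, which we prove in the form that we need.
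The threefold $X$ is a special member of Schoen's family of fiber products \cite{schoen}.
The new point is that one such threefold carries an infinite chain all of whose finite subchains are contractible.

\subsection{Outline of the proof}

We take the fiber product $X\to\PP^1$ of two rational elliptic surfaces.
We arrange two sections $\sigma$ and $\tau$ so that $\sigma$ meets the zero section over $0$ and $\tau$ meets it over $\infty$.
For a very general choice subject to these conditions, the sections
$$\ldots,\quad 0,\quad \sigma,\quad \sigma+\tau,\quad 2\sigma+\tau,\quad 2\sigma+2\tau,\quad\ldots$$
form an infinite chain whose nodes lie alternately over $0$ and $\infty$.

Each section is rigid, but a union of consecutive sections might move, and this would obstruct the contraction.
We show that the first-order deformations of a finite subchain form the kernel of a tridiagonal matrix.
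By translation invariance, only three numbers occur as nonzero entries, whatever the length of the subchain.
They depend only on the $2$-jets of $\sigma$ and $\tau$, and they can be varied independently.
Thus all the determinants can be made nonzero at once.

We then compute the ring of formal functions along a subchain and apply Artin's theorem on formal modifications.
The class group of the resulting singularity has rank at least $m$.
This forces $f_m$ to have large multiplicity, and so the local volume is small.

\subsection{Higher dimensions}

Taking products gives the following statement.

\begin{cor}\label{cor--higher}
Let $n\geq 4$ and $\kappa\in\{-\infty,0,1,\ldots,n-3\}$.
Then there is a smooth projective $n$-fold $W$ of Kodaira dimension $\kappa$ with the following property.
For every $m\geq2$, there are a small crepant morphism $W\to W_m$ to a Gorenstein terminal proper algebraic space and a closed point $w_m\in W_m$ such that
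$$\hvol(w_m,W_m)\leq\frac{4(n-1)^n}{m+1}.$$
\end{cor}

\subsection{Plan of the paper}

Section \ref{sec--pre} fixes the notation and states the results that we quote.
Section \ref{sec--contraction} contains the contraction criterion.
The threefold and its chain are constructed in Section \ref{sec--chain}, and the rigidity of the subchains is proved in Section \ref{sec--rigid}.
Section \ref{sec--proof} completes the proofs of the statements above.
Section \ref{sec--projective} explains why the construction does not give projective models.

\section{Preliminaries}\label{sec--pre}

\subsection{Definitions}

\begin{defn}[Local volume, \cite{li}]
Let $x$ be a closed point of an $n$-dimensional klt variety $X$.
For a real valuation $v$ centered at $x$, let $A_X(v)$ be its log discrepancy, and put
$$\vol(v):=\lim_{r\to\infty}\frac{\operatorname{length}\bigl(\OO_{X,x}/\{h\mid v(h)\geq r\}\bigr)}{r^n/n!}.$$
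The \emph{local volume} $\hvol(x,X)$ is the infimum of $A_X(v)^n\vol(v)$ over all such $v$ with $A_X(v)<\infty$.
\end{defn}

By \cite[Theorem 27]{liu}, the local volume is the infimum of $\operatorname{lct}(\mathfrak a)^n\,e(\mathfrak a)$ over the $\mathfrak m_x$-primary ideals $\mathfrak a$.
Hence it depends only on $\widehat{\OO}_{X,x}$.
For a point of an algebraic space, we define it on any \'etale neighborhood.

\begin{defn}[Chains]
A \emph{chain} in a smooth threefold is a reduced curve $C=C_1\cup\cdots\cup C_m$ such that
\begin{itemize}
\item every $C_i$ is isomorphic to $\PP^1$,
\item $C_i$ and $C_{i+1}$ meet at one point, with distinct tangent lines, and
\item $C_i\cap C_j=\emptyset$ if $|i-j|\geq2$.
\end{itemize}
A \emph{subchain} is a curve $C_a\cup C_{a+1}\cup\cdots\cup C_b$ with $a\leq b$.
A chain is a local complete intersection, and we denote its normal bundle by $N_C$.
\end{defn}

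\subsection{Known results and a volume estimate}

We use the following case of Artin's theorem on the existence of contractions.

\begin{thm}[{\cite[\S 1 and Theorem 3.1]{artin}}]\label{thm--artin}
Let $C$ be a closed subset of a projective variety $X$.
Let $R$ be a complete Noetherian local $\C$-algebra with residue field $\C$, and let $g\colon Y\to\Spec R$ be a proper morphism that is an isomorphism away from the closed point.
Suppose that the formal completion of $Y$ along the closed fiber is isomorphic to that of $X$ along $C$.
Then there is a proper morphism $\pi\colon X\to X'$ of algebraic spaces that maps $C$ to a point $x$, induces an isomorphism $X\setminus C\cong X'\setminus\{x\}$, and has the same formal completion as $g$.
In particular, $\widehat\OO_{X',x}\cong R$.
\end{thm}

\begin{lem}[{\cite[\S 2.2]{kollar-flops}, \cite[\S 5]{iyama-wemyss}}]\label{lem--class-group}
Let $f\in\C[[z,w]]$ be a product of $r\geq1$ pairwise non-associated irreducible power series.
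Then the divisor class group of $\C[[x,y,z,w]]/(xy-f)$ is isomorphic to $\Z^{r-1}$.
\end{lem}

\begin{lem}\label{lem--volume}
Let $0\in H$ be an isolated threefold singularity $xy=f(z,w)$, and put $k:=\mult_0f$.
Then, for every $n\geq3$, we have
$$\hvol(0,H\times\mathbb A^{n-3})\leq\frac{4(n-1)^n}{k}.$$
\end{lem}

\begin{proof}
By finite determinacy, we may assume that $f$ is a polynomial.
Let $f^{(k)}$ be its part of degree $k$, and let $t_1,\ldots,t_{n-3}$ be coordinates on $\mathbb A^{n-3}$.
Give weight $k/2$ to $x$ and $y$, and weight $1$ to the other $n-1$ variables.
The associated graded ring of $H\times\mathbb A^{n-3}$ is
$$\C[x,y,z,w,t_1,\ldots,t_{n-3}]/(xy-f^{(k)}).$$
It is a domain, so the weights define a valuation $v$, and $\vol(v)=k/(k/2)^2=4/k$.

The functions $x,z,w,t_1,\ldots,t_{n-3}$ generate the function field, and their initial forms are algebraically independent.
Thus $v$ is monomial in these functions.
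The canonical sheaf is generated by
$$\frac{dx}{x}\wedge dz\wedge dw\wedge dt_1\wedge\cdots\wedge dt_{n-3}.$$
Hence the log discrepancy of $v$ is $n-1$, and the estimate follows.
\end{proof}

\section{Contraction of chains}\label{sec--contraction}

In this section we show that a chain is contractible if its conormal bundle is as balanced as possible and its subchains are infinitesimally rigid.

\begin{prop}\label{prop--contraction}
Let $C=C_1\cup\cdots\cup C_m$ be a chain in a smooth projective threefold $X$, where $m\geq2$.
Suppose that
\begin{enumerate}[{\rm (a)}]
\item
$N_C|_{C_i}\cong\OO\oplus\OO(-1)$ for $i=1,m$, and $N_C|_{C_i}\cong\OO\oplus\OO$ for $1<i<m$, and
\item
$H^0(Z,N_Z)=0$ for every subchain $Z$ of $C$.
\end{enumerate}
Then there is a birational morphism $\pi\colon X\to X'$ to a normal proper algebraic space that contracts $C$ to a point $x$ and is an isomorphism elsewhere.
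Moreover,
$$\widehat\OO_{X',x}\cong\C[[x,y,z,w]]/(xy-f(z,w)),$$
where $f$ is reduced and has at least $m+1$ irreducible factors.
\end{prop}

\begin{proof}
Let $I$ be the ideal sheaf of $C$.
Put $\mathcal E:=I/I^2$, and let $\mathfrak X$ be the formal completion of $X$ along $C$.
Since $C$ is a local complete intersection, we have $I^k/I^{k+1}\cong\Sym^k\mathcal E$.

\begin{step}\label{step--ring}
We compute $R:=H^0(\mathfrak X,\OO_{\mathfrak X})$.

By (a), the bundle $\Sym^k\mathcal E$ is globally generated on each $C_i$.
Adding the components one at a time, we see that $H^1(C,\Sym^k\mathcal E)=0$.
It follows that $H^1(\OO_X/I^k)=0$ and that $H^0(\OO_X/I^{k+1})\to H^0(\OO_X/I^k)$ is surjective for every $k$.
Thus $R$ is complete with respect to a filtration whose associated graded ring is
$$\operatorname{gr}R=\bigoplus_{k\geq0}H^0(C,\Sym^k\mathcal E).$$

Let $D:=C_2\cup\cdots\cup C_{m-1}$ if $m\geq3$, and let $D$ be the node if $m=2$.
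Then $\mathcal E|_D$ is trivial.
Choose $z,w\in H^0(C,\mathcal E)$ restricting to a frame on $D$.
On $C_1$ we have $\mathcal E\cong\OO\oplus\OO(1)$, so there is a nonzero section, unique up to a scalar, that vanishes at the node.
Extend it by zero to a section $x\in H^0(C,\mathcal E)$.
Define $y$ in the same way using $C_m$.
Then $x,y,z,w$ generate $\mathcal E$.

The algebras $\bigoplus_kH^0(\Sym^k\mathcal E)$ on $C_1$, $D$, and $C_m$ are the polynomial rings $\C[x,z,w]$, $\C[z,w]$, and $\C[y,z,w]$, respectively.
Therefore
$$\operatorname{gr}R\cong\C[x,z,w]\times_{\C[z,w]}\C[y,z,w]\cong\C[x,y,z,w]/(xy).$$
Hence $R$ is the quotient of $\C[[x,y,z,w]]$ by one power series with initial form $xy$.
By the splitting lemma, after a change of coordinates we have
$$R\cong\C[[x,y,z,w]]/(xy-f(z,w)).$$
In particular, $\dim R=3$.
Let $\mathfrak m$ be the maximal ideal of $R$.
Since $x,y,z,w$ generate $\mathcal E$, Nakayama's lemma gives $\mathfrak m\OO_{\mathfrak X}=I\OO_{\mathfrak X}$.
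\end{step}

\begin{step}\label{step--algebraize}
We algebraize $\mathfrak X$ over $R$.

By Step \ref{step--ring}, the morphism $\mathfrak X\to\operatorname{Spf}R$ is adic and proper, and its closed fiber is the reduced curve $C$.
An ample line bundle on $X$ is ample on this fiber.
By Grothendieck's algebraization theorem \cite[Th\'eor\`eme 5.4.5]{ega}, $\mathfrak X$ is the completion of a projective morphism $g\colon Y\to\Spec R$.

The closed points of $Y$ lie on $C$, and their completed local rings are those of $X$.
So $Y$ is regular and connected, and its local rings at closed points have dimension three.
The theorem on formal functions gives
$$H^0(Y,\OO_Y)=R\qquad\text{and}\qquad H^1(Y,\OO_Y)=0.$$
In particular, $R$ is a normal domain.
The dimension formula shows that $g$ is generically finite, and so $g$ is birational.
By semicontinuity, every fiber of $g$ has dimension at most one.
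\end{step}

\begin{step}\label{step--isolated}
We prove that $g$ is an isomorphism away from the closed point.

Suppose otherwise.
By Zariski's main theorem and semicontinuity, there is a prime ideal $\mathfrak p\subset R$ with $\dim R/\mathfrak p=1$ over which the fiber of $g$ has dimension one.
After a finite extension $K$ of the residue field of $\mathfrak p$, this fiber contains a geometrically integral curve.
The integral closure $A$ of $R/\mathfrak p$ in $K$ is isomorphic to $\C[[s]]$.
Let $\mathcal Z\subset Y_A:=Y\times_{\Spec R}\Spec A$ be the closure of the curve.
Then $\mathcal Z$ is flat over $A$, and its closed fiber $Z$ is a one-dimensional closed subscheme of $C$.

The fibers of $g$ have dimension at most one.
Hence $H^1$ commutes with base change and is right exact on coherent sheaves.
Since $H^1(Y,\OO_Y)=0$, the structure sheaves of both fibers of $\mathcal Z\to\Spec A$ have vanishing $H^1$.
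The generic fiber therefore has Euler characteristic one, and flatness gives $h^0(Z,\OO_Z)=1$.
As $Z$ is a subscheme of the reduced curve $C$, its nilradical has finite support.
The equality $h^0(Z,\OO_Z)=1$ now shows that $Z$ is reduced and connected.
Thus $Z$ is a subchain.

Put $A_k:=A/(s^k)$.
The scheme $Y\times_{\Spec R}\Spec A_k$ is a closed subscheme of $V(I^k)\times_{\C}\Spec A_k$.
So $\mathcal Z_k:=\mathcal Z\times_{\Spec A}\Spec A_k$ is an embedded deformation of $Z$ in $X$.
By (b), the Hilbert scheme of $X$ has zero tangent space at $[Z]$.
Hence $\mathcal Z_k=Z\times\Spec A_k$ inside $X\times\Spec A_k$.

Every $r\in\mathfrak m$ vanishes on $C$, so it pulls back to zero on $\mathcal Z_k$.
On the other hand, its pullback is the image of $r$ under $R\to A_k\to H^0(\OO_{\mathcal Z_k})$, and the second map is injective.
Thus $\mathfrak m$ maps to zero in $A_k$ for every $k$, and hence in $A$.
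This contradicts $\mathfrak p\neq\mathfrak m$.
\end{step}

\begin{step}
We contract $C$ and count the factors of $f$.

By Steps \ref{step--algebraize} and \ref{step--isolated}, Theorem \ref{thm--artin} gives $\pi\colon X\to X'$ with $\widehat\OO_{X',x}\cong R$.
The space $X'$ is normal and proper.
Since $R$ is a domain with an isolated singularity, $f$ is nonzero and reduced.

The scheme $Y$ is regular and $C$ has codimension two in it, so
$$\Cl(R)\cong\Pic(Y)\cong\Pic(\mathfrak X).$$
The second isomorphism is Grothendieck's existence theorem.
Every line bundle on $C$ lifts to $\mathfrak X$, because the obstructions lie in $H^2(C,I^k/I^{k+1})=0$.
Hence $\Cl(R)$ surjects onto $\Pic(C)\cong\Z^m$.
By Lemma \ref{lem--class-group}, the series $f$ has at least $m+1$ irreducible factors.
\qedhere
\end{step}
\end{proof}

\section{An infinite chain of sections}\label{sec--chain}

In this section we construct threefolds that contain an infinite chain.

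\begin{setup}\label{setup--surface}
Let $\mathcal P\cong\mathbb A^{10}$ be the space of pairs of polynomials
\begin{align*}
F&=x+f_{20}x^2+f_{11}xy+f_{02}y^2+f_{21}x^2y+f_{12}xy^2,\\
G&=y+g_{20}x^2+g_{11}xy+g_{02}y^2+g_{21}x^2y+g_{12}xy^2.
\end{align*}
We regard them as plane cubics.
They pass through the origin $p_0$ and through the points at infinity $p_1$ and $p_2$ of the lines $y=0$ and $x=0$.
Conversely, a pencil of cubics through $p_0,p_1,p_2$ with nine distinct base points has a unique basis of this form.
Hence a general member of $\mathcal P$ has nine distinct base points, no three of which are collinear.
We consider only such members, and we assume $g_{20}f_{02}\neq0$.

The surface
$$S:=\{G+tF=0\}\subset\PP^2\times\PP^1$$
is the blow-up of the base points.
It is a relatively minimal elliptic surface over the $t$-line.
Let $O$ be the exceptional curve over $p_0$, which we take as the zero section.
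Translation by any section is an automorphism of $S$ over $\PP^1$.

Let $P$ and $Q$ be the strict transforms of the lines $y=0$ and $x=0$.
They are sections.
With $s:=1/t$, they are given by
\begin{equation}\label{eq--sections}
P=\Bigl(\frac{-t}{g_{20}+tf_{20}},\,0\Bigr)
\qquad\text{and}\qquad
Q=\Bigl(0,\,\frac{-s}{f_{02}+sg_{02}}\Bigr).
\end{equation}
In particular, $P$ meets $O$ over $t=0$, and $Q$ meets $O$ over $t=\infty$.
\end{setup}

We say that $(F,G)$ is \emph{admissible} if, in addition, the fibers over $0$ and $\infty$ are smooth and the points $Q(0)$ and $P(\infty)$ have infinite order.

\begin{lem}\label{lem--admissible}
A very general member of $\mathcal P$ is admissible.
For an admissible member, the set
$$B(S):=\left\{t\in\C^*\,\middle|\,
\begin{array}{l}\text{the fiber over $t$ is singular, or $iP+jQ$ meets $O$}\\ \text{over $t$ for some $(i,j)\in\Z^2\setminus\{(0,0)\}$}\end{array}\right\}$$
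is countable.
\end{lem}

\begin{proof}
The fiber over $0$ and its points $O(0)$ and $Q(0)$ depend only on $G$.
Take a smooth plane cubic $E$ and a point $p_0\in E$ that is not a flex, and use $p_0$ as the origin of $E$.
Let $p_1$ be the residual point of the tangent line at $p_0$.
Choose a very general point $q\in E$, and let $p_2$ be the third point of $E$ on the line through $p_0$ and $q$.
In coordinates adapted to $p_0,p_1,p_2$, the equation of $E$ has the form $G$, and $Q(0)=q$ has infinite order.

Thus $G=0$ is smooth for general $G$, and for each $N\geq1$ the condition $NQ(0)=O(0)$ is a proper closed condition on the smooth members.
Exchanging $x$ with $y$ and $F$ with $G$ gives the same statement over $\infty$.
This proves the first assertion.

Suppose that $(F,G)$ is admissible and $iP+jQ=O$.
Restricting to the fibers over $0$ and $\infty$ gives $j=0$ and $i=0$.
Hence each section in the definition of $B(S)$ meets $O$ in a finite set, and $B(S)$ is countable.
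\end{proof}

The group $\C^*$ acts on $\mathcal P$ by
\begin{equation}\label{eq--scaling}
\lambda\cdot(F,G):=\bigl(\lambda^{-1}F(\lambda x,y),\,G(\lambda x,y)\bigr).
\end{equation}
Let $S_\lambda$ be the surface attached to $\lambda\cdot(F,G)$.
The map $(x,y,t)\mapsto(\lambda x,y,t/\lambda)$ is an isomorphism $S_\lambda\to S$ that respects $O$, $P$, and $Q$.
So the action preserves admissibility, and $B(S_\lambda)=\lambda B(S)$.

\begin{setup}\label{setup--threefold}
Let $(F,G)$ and $(F',G')$ be admissible members of $\mathcal P$ such that $B(S)\cap B(S')=\emptyset$.
Here and below, a prime marks the objects attached to $(F',G')$.
We put
$$X:=S\times_{\PP^1}S'.$$
Over every point of $\PP^1$, at least one of the two fibers is smooth, so $X$ is a smooth projective threefold.
It is a complete intersection of multidegrees $(1,3,0)$ and $(1,0,3)$ in $\PP^1\times\PP^2\times\PP^2$.
Hence $K_X\sim0$.

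Consider the sections $\sigma:=(P,P')$ and $\tau:=(Q,Q')$ of $X\to\PP^1$.
For $k\in\Z$, we define
$$C_{2k}:=k\sigma+k\tau\qquad\text{and}\qquad C_{2k+1}:=(k+1)\sigma+k\tau.$$
\end{setup}

\begin{lem}\label{lem--chain}
In Setup \ref{setup--threefold}, the curve $C_a\cup\cdots\cup C_b$ is a chain for all $a\leq b$.
The point $C_j\cap C_{j+1}$ lies over $0$ if $j$ is even and over $\infty$ if $j$ is odd.
\end{lem}

\begin{proof}
Two sections meet over $t$ if and only if their difference meets the zero section over $t$.
Let $(i,j)\neq(0,0)$.
Since $B(S)\cap B(S')=\emptyset$, the section $i\sigma+j\tau$ does not meet the zero section over $\C^*$.
By admissibility, it meets the zero section over $0$ exactly when $j=0$, and over $\infty$ exactly when $i=0$.

Among the curves $C_l$, only $C_{2k}$ and $C_{2k+1}$ have $\tau$-coefficient $k$, and only $C_{2k-1}$ and $C_{2k}$ have $\sigma$-coefficient $k$.
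This gives the stated incidences.
By \eqref{eq--sections}, $P$ and $Q$ are transversal to $O$.
So consecutive curves have distinct tangent lines at their common point.
\end{proof}

\section{Rigidity of the subchains}\label{sec--rigid}

In this section we compute the normal bundles of the chains in Lemma \ref{lem--chain} and their global sections.

On the fibers of $S$ we use the translation-invariant differentials
$$\omega:=\frac{dx}{\partial_y(G+tF)}\qquad\text{and}\qquad t\omega=-\frac{dy}{\partial_x(sG+F)}.$$
Along $O$ they are equal to $dx$ and $-dy$.
Hence they trivialize the vertical cotangent bundle along $O$ over $\{t\neq\infty\}$ and $\{t\neq0\}$, respectively.
By translation, the same holds along every section.

The normal bundle of a section of $X\to\PP^1$ is the restriction of the vertical tangent bundle.
Using $(\omega,\omega')$, we write its rational sections as $\C^2$-valued rational functions $\nu(t)$.
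In the frame at infinity, the same section is $t\nu$.
So it is regular at $\infty$ if and only if $t\nu$ is regular there.
In particular, the normal bundle is identified with $\C^2\otimes\OO(-1)$.

Integrating along the fibers near the zero section, we define $u_1,u_2,v_1,v_2\in\C^2$ by
\begin{align*}
\Bigl(\int_O^P\omega,\ \int_{O'}^{P'}\omega'\Bigr)&=u_1t+u_2t^2+O(t^3),\\
\Bigl(\int_O^Qt\omega,\ \int_{O'}^{Q'}t\omega'\Bigr)&=v_1s+v_2s^2+O(s^3).
\end{align*}
Writing $\wedge$ for the determinant on $\C^2$, we put
$$\alpha:=2\,u_1\wedge u_2,\qquad\beta:=-2\,v_1\wedge v_2,\qquad\delta:=u_1\wedge v_1.$$

\begin{lem}\label{lem--independent}
The quantities $\alpha$, $\beta$, and $\delta$ are algebraically independent rational functions on $\mathcal P\times\mathcal P$.
\end{lem}

\begin{proof}
Near $O(0)$, the functions $x$ and $t$ are coordinates on $S$, and $y$ vanishes to order two.
Hence $\partial_y(G+tF)=1+g_{11}x$ modulo $(x,t)^2$.
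The integral of $\omega$ from $O$ is therefore $x-g_{11}x^2/2$ modulo $(x,t)^3$.
Substituting \eqref{eq--sections}, and arguing in the same way at infinity, we obtain
\begin{align*}
\int_O^P\omega&=-\frac{1}{g_{20}}\,t+\frac{2f_{20}-g_{11}}{2g_{20}^2}\,t^2+O(t^3),\\
\int_O^Qt\omega&=\frac{1}{f_{02}}\,s-\frac{2g_{02}-f_{11}}{2f_{02}^2}\,s^2+O(s^3).
\end{align*}
These four coefficients are algebraically independent on $\mathcal P$.
Thus $(u_1,u_2,v_1,v_2)$ defines a dominant rational map from $\mathcal P\times\mathcal P$ to $(\C^2)^4$, and the lemma follows.
\end{proof}

The next lemma describes the normal sheaf at a node.

\begin{lem}\label{lem--node}
Let $(t,\xi)$ be coordinates on $\C\times\C^2$, and let $\gamma(t)=u_1t+u_2t^2+O(t^3)$ be a holomorphic germ with $u_1\neq0$.
Let $Z$ be the union of the curve germs $Z_-:=\{\xi=0\}$ and $Z_+:=\{\xi=\gamma(t)\}$.
Then the germs of sections of $N_Z$ are the pairs of meromorphic vertical vector fields $\nu_\pm$ along $Z_\pm$ that have the form
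$$\nu_\pm=\pm\frac{\varepsilon u_1}{t}+b_\pm+O(t)\qquad(\varepsilon\in\C,\ b_\pm\in\C^2)$$
and satisfy
$$u_1\wedge(b_+-b_-)=2\varepsilon\,u_1\wedge u_2.$$
The restriction $N_Z|_{Z_\pm}$ is the sheaf of normal fields along $Z_\pm$ that have at most a simple pole, with residue in $\C u_1$.
\end{lem}

\begin{proof}
After a linear change of $\xi$, we may assume that $u_1=(1,0)$.
Write $\xi=(\xi^1,\xi^2)$, and use the same notation for $\gamma$, $\nu_\pm$, and $b_\pm$.
Put $c:=u_1\wedge u_2$.
Then $\gamma^1=t+O(t^2)$ and $\theta:=\gamma^2/\gamma^1=ct+O(t^2)$.
The ideal of $Z$ is generated by the regular sequence
$$h:=\xi^2-\theta\,\xi^1,\qquad q:=\xi^1(\xi^1-\gamma^1).$$

A section $\phi$ of $N_Z$ is given by two arbitrary elements $\phi(h),\phi(q)\in\OO_Z$.
Away from the node, $\phi$ is differentiation along vertical fields $\nu_\pm$, so
$$\phi(q)|_{Z_\pm}=\pm\gamma^1\nu^1_\pm
\qquad\text{and}\qquad
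\phi(h)|_{Z_\pm}=\nu^2_\pm-\theta\,\nu^1_\pm.$$
An element of $\OO_Z$ is a pair of holomorphic functions on the branches that agree at $t=0$.
For $\phi(q)$, this says that $\nu^1_\pm$ have at most simple poles with opposite residues $\pm\varepsilon$.
For $\phi(h)$, it then says that $\nu^2_\pm$ are holomorphic and $b^2_+-c\varepsilon=b^2_-+c\varepsilon$.
These are the stated conditions.
Applying the same formulas on a single branch gives the last assertion.
\end{proof}

For $a<b$, let $M_{a,b}$ be the square matrix with rows and columns indexed by $a,\ldots,b-1$ whose entries are
$$(M_{a,b})_{ij}:=\begin{cases}
\alpha&\text{if $i=j$ is even,}\\
\beta&\text{if $i=j$ is odd,}\\
\delta&\text{if $|i-j|=1$,}\\
0&\text{otherwise.}
\end{cases}$$

\begin{prop}\label{prop--normal}
In Setup \ref{setup--threefold}, let $Z:=C_a\cup\cdots\cup C_b$ with $a<b$.
\begin{enumerate}[{\rm (i)}]
\item
If $\delta\neq0$, then $N_Z|_{C_j}\cong\OO\oplus\OO(-1)$ for $j=a,b$, and $N_Z|_{C_j}\cong\OO\oplus\OO$ for $a<j<b$.
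\item
We have $H^0(Z,N_Z)\cong\ker M_{a,b}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $j$ be even.
Near $C_j\cap C_{j+1}$, let $\xi$ be the fiberwise integral of $(\omega,\omega')$ starting from $C_j$.
Then $(t,\xi)$ are holomorphic coordinates on $X$, and the vertical coordinate fields form the frame dual to $(\omega,\omega')$.
Since $C_{j+1}=C_j+\sigma$, Lemma \ref{lem--node} applies with $Z_-=C_j$, $Z_+=C_{j+1}$, and the vectors $u_1,u_2$ defined above.
For odd $j$, it applies in the frame at infinity, with $s,v_1,v_2$ in place of $t,u_1,u_2$.

If $\delta\neq0$, then $N_{C_j}=\OO(-1)u_1\oplus\OO(-1)v_1$.
By Lemma \ref{lem--node}, passing to $N_Z|_{C_j}$ raises the degree of the first summand by one if $C_j$ has a node of $Z$ over $0$.
It raises the degree of the second summand by one if $C_j$ has a node of $Z$ over $\infty$.
This proves (i).

Consider a global section of $N_Z$.
For $a\leq j<b$, let $\varepsilon_j$ be the number attached to the node $C_j\cap C_{j+1}$ by Lemma \ref{lem--node}.
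Put $\varepsilon_{a-1}=\varepsilon_b=0$.
Since $\OO(-1)$ has no cohomology, arbitrary polar parts determine a unique rational normal field $\nu_j$ along $C_j$.
Explicitly,
$$\nu_j=\begin{cases}
-\varepsilon_ju_1/t+\varepsilon_{j-1}v_1&\text{if $j$ is even,}\\
\varepsilon_{j-1}u_1/t-\varepsilon_jv_1&\text{if $j$ is odd.}
\end{cases}$$
One linear condition remains at each node.

If $j$ is even, the constant terms at the node are $b_-=\varepsilon_{j-1}v_1$ and $b_+=-\varepsilon_{j+1}v_1$.
The condition $u_1\wedge(b_+-b_-)=2\varepsilon_j\,u_1\wedge u_2$ becomes
$$\delta\varepsilon_{j-1}+\alpha\varepsilon_j+\delta\varepsilon_{j+1}=0.$$
If $j$ is odd, then in the frame at infinity we have
$$t\nu_j=-\varepsilon_jv_1/s+\varepsilon_{j-1}u_1
\qquad\text{and}\qquad
t\nu_{j+1}=\varepsilon_jv_1/s-\varepsilon_{j+1}u_1.$$
The condition $v_1\wedge(b_+-b_-)=2\varepsilon_j\,v_1\wedge v_2$ becomes
$$\delta\varepsilon_{j-1}+\beta\varepsilon_j+\delta\varepsilon_{j+1}=0.$$
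Together these equations say that $(\varepsilon_a,\ldots,\varepsilon_{b-1})\in\ker M_{a,b}$.
This proves (ii).
\end{proof}

\begin{cor}\label{cor--choice}
The data in Setup \ref{setup--threefold} can be chosen so that $\delta\neq0$ and $\det M_{a,b}\neq0$ for all $a<b$.
\end{cor}

\begin{proof}
Each $\det M_{a,b}$ is a polynomial in $\alpha,\beta,\delta$.
It is nonzero, since it becomes a monomial when $\delta=0$.
By Lemmas \ref{lem--admissible} and \ref{lem--independent}, a very general point of $\mathcal P\times\mathcal P$ consists of two admissible members and satisfies all the required inequalities.
Fix such a point.

Now let $\lambda\in\C^*$ act on the second member by \eqref{eq--scaling}.
Then $\delta$ and each $\det M_{a,b}$ become rational functions of $\lambda$ that do not vanish at $\lambda=1$.
So the inequalities hold for all but countably many $\lambda$.
Since $B(S)$ and $B(S')$ are countable subsets of $\C^*$, we also have $B(S)\cap\lambda B(S')=\emptyset$ for all but countably many $\lambda$.
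Any $\lambda$ outside these two countable sets gives the required data.
\end{proof}

\section{Proofs of the main results}\label{sec--proof}

\begin{proof}[Proof of Theorem \ref{thm--main}]
Fix $X$ as in Corollary \ref{cor--choice}.
This choice does not depend on $m$.
By Lemma \ref{lem--chain}, the curve $C:=C_1\cup\cdots\cup C_m$ is a chain.

Condition (a) of Proposition \ref{prop--contraction} is Proposition \ref{prop--normal} (i).
Condition (b) holds for a single component because its normal bundle is $\OO(-1)^{\oplus2}$.
It holds for the other subchains by Proposition \ref{prop--normal} (ii).
We obtain $\pi_m\colon X\to X_m$ with the first and the third properties.

The only singularity of $X_m$ is a hypersurface singularity, so $X_m$ is Gorenstein.
As $\pi_m$ is small, we have $K_X=\pi_m^*K_{X_m}$.
Every exceptional divisor over $X_m$ is exceptional over the smooth variety $X$, so $X_m$ is terminal.
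Finally, we have $\mult_0f_m\geq m+1$, and Lemma \ref{lem--volume} with $n=3$ gives $\hvol(x_m,X_m)\leq32/(m+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor--higher}]
Let $T$ be a product of $n-3$ smooth projective curves such that $T$ has Kodaira dimension $\kappa$.
Put $W:=X\times T$ and $W_m:=X_m\times T$, and let $w_m$ be a closed point of $\{x_m\}\times T$.
The assertion follows from Theorem \ref{thm--main} and Lemma \ref{lem--volume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--pencil}]
Fix a pencil in $|kK_X|$.
Its members form a bounded family, and so do their irreducible components.
By resolution of singularities and Noetherian induction, there is an integer $N_0$ such that every member has at most $N_0$ components, and every component has a resolution of Picard number at most $N_0$.

Let $C$ be a one-dimensional fiber of $\pi$.
It is connected.
Choose a member $D$ of the pencil that meets $C$.
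Each component of $C$ has degree zero on $D$, so it is either disjoint from $D$ or contained in $D$.
By connectedness, $C\subset\operatorname{Supp}D$.

Let $T$ be a component of $D$, and let $\widetilde T\to T$ be a resolution as above.
Every component of $C$ contained in $T$ is the image of a curve on $\widetilde T$.
Since $\pi$ is small, the morphism $\widetilde T\to X'$ is birational onto its image.
The curves that it contracts have a negative definite intersection matrix, so there are at most $N_0$ of them.
Hence $C$ has at most $N:=N_0^2$ components.
\end{proof}

\section{Moishezon models versus projective models}\label{sec--projective}

The periodicity of the chain allowed us to treat all lengths at once.
It also forces the contractions to be non-projective.

\begin{prop}\label{prop--not-scheme}
Let $\pi_m\colon X\to X_m$ be as in the proof of Theorem \ref{thm--main}, and let $\rho$ be the Picard number of $X$.
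If $m\geq2\rho$, then $X_m$ is not a scheme.
\end{prop}

\begin{proof}
Let $\varphi$ be the translation by $\sigma+\tau$.
Then $\varphi(C_j)=C_{j+2}$.
By the Cayley--Hamilton theorem for $\varphi_*$ on $N_1(X)_{\mathbb R}$, the class of $C_{m+1}$ is a linear combination of the classes of $C_1,\ldots,C_m$.

Suppose that $x_m$ has an affine open neighborhood $U$.
Since $X_m$ is normal and separated, $X_m\setminus U$ has pure codimension one.
Its inverse image is a divisor $D$ on $X$ that is disjoint from $C_1,\ldots,C_m$.
Hence $(D\cdot C_{m+1})=0$.
The curve $C_{m+1}$ meets $C_m$, so it is not contained in $D$, and therefore it is disjoint from $D$.
Thus $\pi_m(C_{m+1})$ is a complete curve in the affine scheme $U$, which is impossible.
\end{proof}

The proof applies to any chain that is periodic under an automorphism.
A projective counterexample to Question \ref{ques--xz} would therefore need a different construction, and we do not know whether one exists.

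\end{document}
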